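\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumitem}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
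\newcommand{\oM}{\overline{M}}
\newcommand{\wh}{\widehat}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\met}{\mathrm{met}}
\newcommand{\tri}{\null\hfill$\triangle$}

\title{The Algebraic Geometry of Higher-Categorical Associahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Backman, Bottman, and Poliakova introduced the categorical $n$-associahedra, a family of posets which contains the associahedra and Bottman's 2-associahedra. They predicted that these posets stratify manifolds with generalized corners, and that these manifolds are the positive parts of toroidal complex varieties. We prove this prediction for all $n$ and determine the cohomology of the varieties.

To every rooted tree we attach a projective scheme over $\bZ$ whose toric charts are governed by the cones of metric $n$-bracketings. These schemes and their positive parts form relative $n$-operads. Each scheme is a tower of families of nodal rational curves, and over $\bC$ it has a crepant resolution without exceptional divisors, obtained from a projective space by blowing up linear subspaces. Although the varieties are singular in general, their integral cohomology is torsion-free and is presented by explicit linear and quadratic relations. This extends Keel's theorem on $\oM_{0,r+1}$. For $n=2$ it shows that the virtual Poincar\'e polynomials of Bottman and Oblomkov record actual Betti numbers.
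\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The associahedron $\cK_r$ is the face poset of a convex polytope. It is also the poset of strata of a chamber in the real locus of the moduli space $\oM_{0,r+1}$ \cite{KapP,Dev}, and this second description comes with a rich algebraic theory. Knudsen \cite{Knu} constructed $\oM_{0,r+1}$ as a tower of families of nodal curves, Kapranov \cite{KapC} obtained it from a projective space by blowing up linear subspaces, and Keel \cite{Kee} found a presentation of its cohomology ring.

Bottman \cite{Bot} introduced the 2-associahedra in order to organize the functoriality of Fukaya categories, and realized them by compactified spaces of marked vertical lines in $\bR^2$ \cite{BotW}. Backman, Bottman, and Poliakova \cite{BBP} then attached a \emph{categorical $n$-associahedron} $\cK(\cT)$ to every rooted plane tree $\cT$ of depth $n$. They proved that $\cK(\cT)$ is the face poset of a complete fan, and they have since announced a polytopal realization \cite{BBP2}.

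Less is known on the algebraic side. For $n=2$, Bottman and Oblomkov \cite{BO} constructed a proper, locally toric variety compactifying the space of marked vertical lines in $\bC^2$, and computed its virtual Poincar\'e polynomial. In \cite[\S1.1]{BBP} it is predicted that such varieties exist for all $n$, and that their positive real parts are manifolds with generalized corners (\emph{g-corners}) in the sense of Joyce \cite{Joy}, stratified by $\cK(\cT)$. The same article leaves open whether the $n$-associahedra form a relative $n$-operad. We settle these questions, and we extend the theorems of Knudsen, Kapranov, and Keel to the resulting varieties.

A \emph{configuration of type $\cT$} assigns a number $x_u$ to each nonroot vertex $u$, with different numbers on siblings. It encodes a tree of affine coordinate subspaces in $n$-space. Let $M(\cT)$ be the space of configurations up to a translation at each depth and one common dilation. We compactify $M(\cT)$ by recording, for every subtree $A$ of $\cT$, the restriction of the configuration to $A$ up to translations and dilation. The following is our first main result.

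\begin{theorem}\label{thm:A}
{\rm(\ref{thm:toroidal}, \ref{thm:positive}, \ref{thm:operad})}
Let $\cT$ be a rooted plane tree which is not a path. The space $M(\cT)$ has a normal projective compactification $\oM(\cT)$ over $\bZ$ which is toroidal, and whose local cones are cones of metric $n$-bracketings. Its positive part $\oM_+(\cT)$ is a compact manifold with g-corners whose poset of strata is $\cK(\cT)$. The schemes $\oM(\cT)$, the spaces $\oM_+(\cT)$, and the posets $\cK(\cT)$ form relative $n$-operads.
\end{theorem}

Forgetting a vertex gives a map between these schemes. When the vertex has maximal depth, this map behaves like a universal curve.

\begin{theorem}
{\rm(\ref{thm:tower})}
If $u$ is a vertex of depth $n$, then $\oM(\cT)\to\oM(\cT-u)$ is either an isomorphism or a flat family of nodal curves of genus zero.
\end{theorem}

We use this tower to compute cohomology. Let $A^k$ denote the set of depth $k$ vertices of a subtree $A$, and put $m(A)=\sum_k(|A^k|-1)$, summed over the nonempty $A^k$. Call $A$ \emph{stable} if $m(A)>0$. Two subtrees are \emph{linked} if they share a vertex whose depth is the smaller of their two depths. Each stable $A$ gives a line bundle on $\oM(\cT)$, with first Chern class $h_A$. The following is our second main result.

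\begin{theorem}\label{thm:B}
{\rm(\ref{thm:keel})}
The ring $H^*(\oM(\cT)(\bC);\bZ)$ is torsion-free. It is the quotient of $\bZ[\,h_A: A\text{ stable}\,]$ by the following relations, in which $A$ and $B$ are stable.
\begin{enumerate}[label={\rm(R\arabic*)}]
\item $h_A=0$ if $m(A)=1$, and $h_A=h_B$ if $A\subseteq B$ and $m(A)=m(B)$.
\item $h_B(h_B-h_A)=0$ if $A\subseteq B$ and $m(B)=m(A)+1$.
\item $(h_{A\cup B_0}-h_A)(h_{B\cup A_0}-h_B)=0$ for all subtrees $A_0\subseteq A$ and $B_0\subseteq B$ such that $A$ is linked with $B_0$ and $B$ is linked with $A_0$.
\end{enumerate}
\end{theorem}

Poincar\'e duality fails for these rings (Example \ref{ex:multi}), so the usual arguments for smooth wonderful compactifications do not apply directly. Moreover, a variety with toric singularities can have odd cohomology which its virtual Poincar\'e polynomial does not reveal. Theorem \ref{thm:B} rules this out for $\oM(\cT)$. It gives a closed formula for the Betti numbers and shows that they are top-heavy (Corollary \ref{cor:betti}).

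We conclude with a geometric counterpart of the triangulation of $\cK(\cT)$ by nested collisions in \cite[\S5]{BBP}.

\begin{theorem}
{\rm(\ref{thm:resolution})}
Over $\bC$, blowing up a projective space along one linear subspace for each unordered collision yields a projective crepant resolution of $\oM(\cT)$ which contracts no divisor.
\end{theorem}

\subsection{Screens and wonderful compactifications}

The idea of recording rescaled subconfigurations on \emph{screens} is due to Fulton and MacPherson \cite{FM}. Our equations follow the functor of Chen, Gibney, and Krashen \cite{CGK}. The closure of a linear space in a product of projective spaces is smooth for a building set, by De Concini and Procesi \cite{DCP}, and was studied in general by Li \cite{Li}. Our subtrees usually do not form a building set, which is the source of the singularities. The classes $h_A$ are analogues of the simplicial generators of Backman, Eur, and Simpson \cite{BES}, and relations of the shape (R3) with $A_0=A$ and $B_0=B$ are known in the smooth case \cite{LLPP}.

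For $n=1$ we recover $\oM_{0,r+1}$. For $n=2$, Proposition \ref{prop:chart} identifies the complex points of $\oM(\cT)$, stratum by stratum, with the stable plane-trees of \cite{BO}, and our charts generalize the local models of that article. The case of two lines with all points on one of them is the complexified multiplihedron of Ma'u and Woodward \cite{MW}, for which Zahariuc \cite{Zah} constructed a small resolution. We know of no earlier computation of the cohomology, and no earlier resolution of this kind by linear blowups, for the general case $n=2$. From \cite{BBP} we use only definitions. We make no claim about polytopality.

\subsection{Glossary of essential notation}

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|}
\hline
notation & interpretation & defined in\\
\hline
$A_{\le j}$, $\pi(A)$ & truncations of a subtree & \ref{def:subtree}\\
$F_A$, $m(A)$ & the linear forms on $A$, and their rank & \ref{def:subtree}\\
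$y_A$, $L_A$, $\lambda_{AB}$ & a screen, its line bundle, a ratio of scales & \ref{def:M}\\
$\wh A$, $C^+$ & the hull of $A$, the bracket enclosing $C$ & \ref{def:hull}\\
$A\sim B$, $A\ll B$, $\sB(y)$ & comparison of scales, the balls of $y$ & \ref{def:ball}\\
$Q_\sB$, $e_C$, $g_C$ & the monoid of a bracketing, its generators & \ref{def:monoid}\\
$\oM_+(\cT)$ & the positive part & \ref{def:positive}\\
$Z(\sA)$, $J(\sA)$ & the locus and ideal of a partial bracketing & \ref{def:partial}\\
\hline
\end{tabular}
\end{center}

\section{Screens and unordered \texorpdfstring{$n$}{n}-bracketings}

In this section we define $\oM(\cT)$ and attach a bracketing to each of its points. Throughout, $\cT$ is a rooted tree of depth $n$. A plane structure is used only where we say so.

\subsection{The definition of \texorpdfstring{$\oM(\cT)$}{M(T)}}

\begin{definition}[subtrees]\label{def:subtree}
A \emph{subtree} is a nonempty set $A$ of vertices which contains the parent of each of its nonroot elements. We write $A_{\le j}$ for its set of vertices of depth at most $j$. If $A$ has depth $k$, then the elements of $A^k$ are its \emph{top vertices}, and $\pi(A)=A_{\le k-1}$ is its \emph{truncation}. We abbreviate $A\cup\{u\}$ and $A\setminus\{u\}$ to $A+u$ and $A-u$.

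Let $F_A$ be the group of linear forms spanned over $\bZ$ by the differences $x_u-x_v$, where $u,v\in A$ have equal depth. It is free of rank $m(A)$. Thus $A$ is either a path or stable. We put $m=m(\cT)$.\tri
\end{definition}

Linked subtrees meet at every depth at which both have vertices. Therefore
\begin{equation}\label{eq:linked}
F_{A\cup B}=F_A+F_B\qquad\text{if $A$ and $B$ are linked.}
\end{equation}

\begin{definition}[screens]\label{def:M}
For stable $A$, let $\bP(F_A)$ be the projective space over $\bZ$ of line bundle quotients $y_A\colon F_A\to L_A$. We call its points \emph{screens}. Let
\[
\oM(\cT)\subseteq\prod_{A\text{ stable}}\bP(F_A)
\]
be the closed subscheme on which, for all stable $A\subseteq B$, there is a map $\lambda_{AB}\colon L_A\to L_B$ with $y_B|_{F_A}=\lambda_{AB}\,y_A$. If $\cT$ is a path, this is $\Spec\bZ$. We put $h_A=c_1(L_A)$.\tri
\end{definition}

The maps $\lambda_{AB}$ are unique, and $\lambda_{BC}\lambda_{AB}=\lambda_{AC}$. For stable $\cT$, the space $M(\cT)$ is the open subset of $\bP(F_\cT)$ on which $x_u-x_v$ is nonzero for all distinct siblings $u,v$. Every stable subtree contains two siblings, so $M(\cT)$ is the open subscheme of $\oM(\cT)$ on which all $\lambda_{AB}$ are invertible.

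\subsection{Unordered \texorpdfstring{$n$}{n}-bracketings}

\begin{definition}
An \emph{unordered $n$-bracketing} is a set $\sB$ of subtrees, called its \emph{brackets}, with the following properties.
\begin{enumerate}[label=(B\arabic*)]
\item $\sB$ is closed under truncation, and contains all paths and all $\cT_{\le k}$. These last two kinds of brackets are called \emph{trivial}.
\item Two brackets with a common top vertex are nested.
\item If $u$ is a child of a top vertex of $\Lambda\in\sB$, then some bracket with truncation $\Lambda$ contains $u$.
\item If $C'\subsetneq C$ are brackets with the same truncation $\Lambda$, then every top vertex of $C$ lies in a bracket $C''\subsetneq C$ with truncation $\Lambda$.\tri
\end{enumerate}
\end{definition}

These are the axioms of \cite[\S2.1]{BBP} with the plane structure removed. The plane version is as follows.

\begin{definition}[\cite{BBP}]
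Let $\cT$ be a plane tree. An \emph{$n$-bracketing} is an unordered $n$-bracketing whose brackets meet the children of each vertex in an interval, together with a \emph{height order}. This is a partial order $<$ on the brackets such that
\begin{enumerate}[label=(H\arabic*)]
\item two distinct brackets are comparable exactly when they have the same truncation and no common top vertex;
\item the paths ending at siblings are ordered as those siblings are in $\cT$;
\item if $C_1,C_2$ and $D_1,D_2$ are comparable pairs of the same depth with $C_i\subseteq D_i$, then $C_1<C_2$ if and only if $D_1<D_2$.\footnote{In \cite{BBP} the inclusions in this axiom are printed in the opposite direction to the inclusion of the truncations. We follow the reading used in the examples there.}
\end{enumerate}
The poset $\cK(\cT)$ consists of the $n$-bracketings, with $\sB'\le\sB$ if $\sB'\subseteq\sB$ and the height order of $\sB$ restricts to that of $\sB'$.\tri
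\end{definition}

\begin{definition}\label{def:hull}
Fix an unordered $n$-bracketing $\sB$. The \emph{hull} $\wh A$ of a subtree $A$ is the smallest bracket of the same depth which contains $A$. For a bracket $C\ne\cT_{\le k}$ of depth $k$, let $C^+$ be the smallest bracket of depth $k$ which properly contains $C$. We call $C$ a \emph{piece} of $C^+$.\tri
\end{definition}

These brackets exist by (B1) and (B2). The pieces of a stable bracket partition its top vertices.

\begin{lemma}\label{lem:freetied}
Each stable bracket $C$ is of exactly one of the following kinds.
\begin{itemize}
\item $C$ is \emph{free}: it has at least two pieces, and they all have truncation $\pi(C)$.
\item $C$ is \emph{tied}: $\pi(C)$ is stable, and the truncation of each piece of $C$ is a piece of $\pi(C)$.
\end{itemize}
\end{lemma}

\begin{proof}
If one piece has truncation $\pi(C)$, then all do by (B4). A single such piece would equal $C$, so $C$ is free. Otherwise each piece $C'$ has $\pi(C')\subsetneq\pi(C)$, so $\pi(C)$ is stable. Suppose that $\pi(C')\subsetneq\Lambda\subsetneq\pi(C)$ for a bracket $\Lambda$. By (B3), some bracket with truncation $\Lambda$ contains a top vertex of $C'$. By (B2) it lies strictly between $C'$ and $C$, which is impossible.
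\end{proof}

We write $f(\sB)$ for the number of free brackets.

\subsection{The bracketing of a point}

\begin{definition}\label{def:ball}
Let $y$ be a point of $\oM(\cT)$ over a field, and let $A\subseteq B$ with $B$ stable. We write $A\ll B$ if $y_B$ vanishes on $F_A$, and $A\sim B$ otherwise. A subtree $A$ is a \emph{ball} of $y$ if $A\ll B$ for every $B\supsetneq A$ of the same depth. Let $\sB(y)$ be the set of balls.\tri
\end{definition}

For stable $A$, the relation $A\sim B$ says that $\lambda_{AB}\neq0$. Hence, for stable $A\subseteq B\subseteq C$, we have $A\sim C$ if and only if $A\sim B$ and $B\sim C$. By \eqref{eq:linked}, if $A$ and $B$ are linked and $A\cup B$ is stable, then
\begin{equation}\label{eq:max}
A\sim A\cup B\qquad\text{or}\qquad B\sim A\cup B.
\end{equation}

\begin{lemma}\label{lem:balls}
The set $\sB(y)$ is an unordered $n$-bracketing, and $A\sim\wh A$ for every stable $A$.
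\end{lemma}

\begin{proof}
Paths and the $\cT_{\le k}$ are balls, and (B2) follows from \eqref{eq:max}. Let $A$ be stable. By \eqref{eq:max}, the subtrees $B\supseteq A$ of the same depth with $A\sim B$ are closed under unions. The largest one is a ball, and by (B2) it is the smallest ball of that depth containing $A$. So $A\sim\wh A$.

Let $C$ be a ball, and suppose that $\pi(C)\sim\Lambda$ for some $\Lambda\supsetneq\pi(C)$ of the same depth. By \eqref{eq:max}, either $C\sim C\cup\Lambda$ or $\Lambda\sim C\cup\Lambda$. The second alternative gives $\pi(C)\sim C\cup\Lambda$, and so implies the first. This contradicts the assumption that $C$ is a ball, and proves (B1).

For (B3), let $C_u$ be the hull of $\Lambda+u$. If $\Lambda$ is a path, then $C_u=\Lambda+u$. Otherwise $\Lambda\sim\Lambda+u\sim C_u$, so $\Lambda\sim\pi(C_u)$, and $\pi(C_u)=\Lambda$ because $\Lambda$ is a ball. In the situation of (B4) we have $C'\ll C$, hence $\Lambda\ll C$. For a top vertex $u$ of $C$, the ball $C_u$ is a path or satisfies $\Lambda\sim C_u$. So it does not contain $C$, and $C_u\subsetneq C$ by (B2).
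\end{proof}

\section{The toric charts}

In this section $\cT$ is stable. We construct a toric chart around each stratum and prove the following theorem.

\begin{theorem}\label{thm:toroidal}
The scheme $\oM(\cT)$ is integral and normal. It is projective, flat, and a local complete intersection over $\bZ$, of relative dimension $m-1$. For each unordered $n$-bracketing $\sB$, the locus $\{y:\sB(y)=\sB\}$ has a neighborhood which is isomorphic to an open subset of
\[
\Spec\bZ[Q_\sB]\times\bA^{m-f(\sB)},
\]
in such a way that $M(\cT)$ is the preimage of the torus of the first factor. Here $Q_\sB$ is a toric monoid whose dual cone is the cone of metric $n$-bracketings $\tau^\met(\sB)$ modulo its lineality space.
\end{theorem}

\subsection{The monoid of a bracketing}

We write monoids multiplicatively. A monoid is \emph{toric} if it is the set of lattice points in a pointed rational polyhedral cone.

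\begin{definition}\label{def:monoid}
The commutative monoid $Q_\sB$ has a generator $e_C$ for each nontrivial bracket $C$, and a generator $g_C$ for each bracket $C$ with $\pi(C)$ stable. The relations are $g_C=1$ for tied $C$, and
\begin{equation}\label{eq:rel}
e_Cg_C=b_C:=\begin{cases}g_{C^+}&\text{if $C^+$ is free},\\ e_{\pi(C)}&\text{if $C^+$ is tied},\end{cases}
\end{equation}
whenever both $e_C$ and $g_C$ are defined.\tri
\end{definition}

\begin{lemma}\label{lem:monoid}
The monoid $Q_\sB$ is toric of rank $f(\sB)-1$, and $\bZ[Q_\sB]$ is a flat complete intersection over $\bZ$.
\end{lemma}

\begin{proof}
We introduce the stable brackets in order of increasing depth, and at each depth in order of decreasing size. Then $b_C$ is available when $C$ is reached. We show by induction that the monoid $Q$ built so far is toric, and that no generator equals $1$ except the $g_C$ with $C$ tied. In particular $b_C\ne1$.

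A tied bracket adds nothing, since $g_C=1$, and $e_C=b_C$ if $e_C$ is defined. Exactly one free bracket has no generators, namely the smallest stable $\cT_{\le k}$. A free bracket with one generator adds a free factor $\mathbb N$.

A free bracket with two generators replaces $Q$ by $Q'=Q[e,g]/(eg=b)$ with $b\ne1$. Each element of $Q'$ has the form $pe^i$ or $pg^i$ with $p\in Q$. So the map $Q'\to Q^{\mathrm{gp}}\times\bZ$ given by $p\mapsto(p,0)$, $e\mapsto(1,1)$, $g\mapsto(b,-1)$ is injective, with image
\[
\{(p,i):p\in Q\text{ and }pb^{\,i}\in Q\}.
\]
This is the set of lattice points in a rational cone, which is pointed because $b\ne1$. Finally, $\bZ[Q']=\bZ[Q][e,g]/(eg-b)$ is a hypersurface which is free as a $\bZ[Q]$-module.
\end{proof}

Recall from \cite[\S3.2]{BBP} that $\tau^\met(\sB)$ consists of the functions $\ell\colon\sB\to\bR$ which vanish on paths, are nonnegative on nontrivial brackets, and satisfy
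\begin{equation}\label{eq:metric}
\ell(\Lambda)=\sum_{C\in\sB:\ \pi(C)=\Lambda,\ u\in C}\ell(C)
\end{equation}
for every stable $\Lambda\in\sB$ and every child $u$ of a top vertex of $\Lambda$. This makes sense for unordered $\sB$. The lineality space is spanned by the indicator function of the stable $\cT_{\le k}$, so the quotient by it is the slice $\ell(\cT)=0$.

\begin{lemma}\label{lem:dual}
The cone of homomorphisms $\nu\colon Q_\sB\to(\bR_{\ge0},+)$ is identified with this slice, with $\ell(C)=\nu(e_C)$ for nontrivial $C$.
\end{lemma}

\begin{proof}
Given $\nu$, put $\ell(\cT_{\le k})=\sum_{j>k}\nu(g_{\cT_{\le j}})$ for stable $\cT_{\le k}$. The brackets in the sum \eqref{eq:metric} form a chain $C_0\subsetneq\dots\subsetneq C_r$ with $C_{i+1}=C_i^+$. The bracket $C_0$ is tied and the others are free, so \eqref{eq:rel} gives $g_{C_i}=e_{C_0}\cdots e_{C_{i-1}}$. If $\Lambda$ is nontrivial, then $C_r^+$ is tied and $e_{C_0}\cdots e_{C_r}=e_\Lambda$. Otherwise $C_r$ is some $\cT_{\le k}$. In both cases \eqref{eq:metric} follows.

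Conversely, given $\ell$, put $\nu(e_C)=\ell(C)$ and $\nu(g_{C_i})=\sum_{j<i}\ell(C_j)$. By \eqref{eq:metric} the last sum equals $\ell(\Lambda)-\sum_{j\ge i}\ell(C_j)$, so it does not depend on the top vertex $u$ of $C_i$. The relations \eqref{eq:rel} hold, and the two constructions are mutually inverse.
\end{proof}

\subsection{The scheme \texorpdfstring{$\oM(\cT)$}{M(T)} is toroidal}

Fix $\sB$. For each stable bracket $C$, number its pieces $C_1,\dots,C_r$, choose a top vertex $u_i$ of $C_i$, and put $\xi_{C,i}=x_{u_i}-x_{u_1}$. Let $F^{\mathrm{top}}_{A}$ be spanned by the differences between top vertices of $A$. Then
\begin{equation}\label{eq:split}
F_C=F_{\pi(C)}\oplus\bigoplus_{i=1}^rF^{\mathrm{top}}_{C_i}\oplus\bigoplus_{i=2}^r\bZ\,\xi_{C,i}.
\end{equation}
Let $U_\sB\subseteq\oM(\cT)$ be the open set on which $\lambda_{A\wh A}$ is invertible for every stable $A$, and $y_C(\xi_{C,2})$ is invertible for every free $C$. Hulls are taken in $\sB$.

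On $U_\sB$ we trivialize the $L_C$ by induction on depth. For free $C$ we use the section $y_C(\xi_{C,2})$. A tied $C$ is the hull of $\pi(C)+u$ for any top vertex $u$ of $C$, so $\lambda_{\pi(C)C}$ is invertible, and we use it to transport the trivialization of $L_{\pi(C)}$. We obtain functions
\[
e_C=\lambda_{CC^+},\qquad g_C=\lambda_{\pi(C)C},\qquad z_{C,i}=y_C(\xi_{C,i}).
\]
Here $z_{C,1}=0$, and $z_{C,2}=1$ for free $C$. Computing $\lambda_{\pi(C)C^+}$ in two ways gives \eqref{eq:rel}. The brackets of depth $k$ form a rooted tree with $|\cT^k|$ leaves, so $\sum_C(r-1)=m$. Hence $m-f(\sB)$ of the $z_{C,i}$ are not normalized.

\begin{proposition}\label{prop:chart}
\begin{enumerate}[label={\rm(\alph*)}]
\item These functions define an open immersion of $U_\sB$ into $\Spec\bZ[Q_\sB]\times\bA^{m-f(\sB)}$.
\item On $U_\sB$ every $\lambda_{AB}$ is a unit times a monomial. The balls of $y\in U_\sB$ are the trivial brackets and the $C\in\sB$ with $e_C(y)=0$.
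\item The points with $\sB(y)=\sB$ lie in $U_\sB$. They correspond to the points at which all $e_C$ vanish and $z_{C,i}\ne z_{C,j}$ whenever $i\neq j$ and $\pi(C_i)=\pi(C_j)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $e,g,z$ be elements of a ring $R$ which satisfy the relations and normalizations. Define $y_C\colon F_C\to R$ by induction on depth and size. On the summands of \eqref{eq:split}, let $y_C$ be $g_C\,y_{\pi(C)}$, $e_{C_i}y_{C_i}$, and $\xi_{C,i}\mapsto z_{C,i}$, ignoring summands which are zero. The map $y_C$ is surjective, because $z_{C,2}=1$ or $g_C=1$.

If $\pi(C_i)$ is stable, then on $F_{\pi(C_i)}$ we have
\[
y_C=b_{C_i}\,y_{\pi(C_i)}=e_{C_i}g_{C_i}\,y_{\pi(C_i)}=e_{C_i}y_{C_i}.
\]
So $y_C=e_{C_i}y_{C_i}$ on all of $F_{C_i}$ for every stable piece $C_i$.

For stable $A$, put $y_A=y_{\wh A}|_{F_A}$. Surjectivity of all the $y_A$ is an open condition, and we impose it. If $A\subseteq B$ and $A$ has depth $j$, then $\wh A\subseteq(\wh B)_{\le j}\subseteq\wh B$. The first inclusion is a chain of inclusions $C\subset C^+$, and the second is a chain of inclusions $\pi(C)\subset C$. Thus $y_B|_{F_A}$ is a monomial times $y_A$, and $(y_A)$ is a point of $U_\sB$. Every point of $U_\sB$ satisfies the recursion above, so this construction inverts the given map.

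(b) The first claim was just shown. A ball of $y\in U_\sB$ equals its hull in $\sB$. If $C\in\sB$ is nontrivial and $B\supsetneq C$ has the same depth, then $\wh B\supseteq C^+$. So $C$ is a ball if and only if $e_C(y)=0$.

(c) Suppose that $\sB(y)=\sB$. Each $\lambda_{A\wh A}$ is nonzero by Lemma \ref{lem:balls}. If $\pi(C_i)=\pi(C_j)$, then
\[
F_{C_i\cup C_j}=F_{C_i}+F_{C_j}+\bZ(x_{u_i}-x_{u_j}).
\]
The screen $y_C$ vanishes on the first two terms. It does not vanish on the sum, because $C$ is the hull of $C_i\cup C_j$. Hence $y\in U_\sB$ and $z_{C,i}\ne z_{C,j}$.

Conversely, take coordinates as in (c). We show by induction on depth that $y_C|_{F_A}\ne0$ for each stable $A$ with hull $C$. If $C$ is tied and $\pi(A)$ has hull $\pi(C)$, this follows from the claim for $\pi(A)$. Otherwise $C$ is free, or $\pi(A)$ lies in one piece of $\pi(C)$. In either case, the pieces of $C$ which contain top vertices of $A$ all have the same truncation, and it contains $\pi(A)$. No single piece contains $A$, so two top vertices $a,a'$ of $A$ lie in different pieces $C_i,C_j$. Then $y_C(x_a-x_{a'})=z_{C,i}-z_{C,j}\ne0$.
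\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:toroidal}]
The charts $U_\sB$ cover $\oM(\cT)$ by Lemma \ref{lem:balls} and Proposition \ref{prop:chart}(c). Each $\lambda_{AB}$ is a unit times a monomial, and each generator of $Q_\sB$ is some $\lambda_{AB}$. So $M(\cT)\cap U_\sB$ is the preimage of the torus. It follows that the integral scheme $M(\cT)$ is dense. The remaining claims follow from Lemmas \ref{lem:monoid} and \ref{lem:dual}, since the algebra of a toric monoid is normal.
\end{proof}

\section{The positive part}

In this section we realize $\cK(\cT)$ by a manifold with g-corners, and we construct the operad structure.

\subsection{The positive part is a manifold with g-corners}

\begin{definition}\label{def:positive}
Let $\cT$ be a plane tree. A point of the \emph{positive part} $\oM_+(\cT)$ is a real point of $\oM(\cT)$ together with an orientation of each line $L_A$, such that all $\lambda_{AB}\ge0$, and $y_A(x_v-x_u)\ge0$ for all siblings $u<v$ in $A$. We topologize it as a closed subset of the product of the spheres $(\Hom(F_A,\bR)\setminus0)/\bR_{>0}$.\tri
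\end{definition}

The part over $M(\cT)$ is the space of real trees of subspaces of type $\cT$ considered in \cite[\S1.1]{BBP}. A sequence in it converges exactly when its restriction to each stable subtree converges after recentering and rescaling. The orientations are essential. For two lines with one point on each, $\oM(\cT)=\bP^1$ and $\oM_+(\cT)$ is an interval whose endpoints have the same image in $\bP^1(\bR)$.

Let $y\in\oM_+(\cT)$, and let $C,C'$ be balls with the same truncation and no common top vertex. The screen $y_{C\cup C'}$ vanishes on $F_C$ and $F_{C'}$. So $y_{C\cup C'}(x_{a'}-x_a)$ is nonzero and is independent of the top vertices $a\in C$ and $a'\in C'$. We write $C<_yC'$ if it is positive.

\begin{lemma}
The pair $(\sB(y),<_y)$ is an $n$-bracketing.
\end{lemma}

\begin{proof}
Suppose that $u_1<u_2<u_3$ are siblings, and that a ball $C$ contains $u_1,u_3$ but not $u_2$. The screen $y_{C+u_2}$ vanishes on $F_C$, and the sibling inequalities force it to vanish on $x_{u_2}-x_{u_1}$. So it is zero, which is absurd. Hence balls meet siblings in intervals.

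Axioms (H1) and (H2) are immediate. In (H3), the screen $y_{D_1\cup D_2}$ restricts to a positive multiple of $y_{C_1\cup C_2}$, so the two signs agree. For transitivity, let $C<_yC'<_yC''$. By (H3), $C$ and $C''$ are not nested. In the screen $y_{C\cup C'\cup C''}$ the three balls are collapsed to weakly increasing positions, which are not all equal. Hence $C<_yC''$.
\end{proof}

We recall Joyce's notion \cite{Joy}. For a toric monoid $Q$, let $X_Q=\Hom(Q,([0,\infty),\times))$. A manifold with g-corners has charts which are open subsets of spaces $X_Q\times\bR^N$. A real function is smooth if it is locally a smooth function of finitely many monomials and the coordinates of $\bR^N$. A transition map is smooth provided that it pulls back each coordinate to a smooth function, and each monomial locally to a monomial times a positive smooth function.

\begin{theorem}\label{thm:positive}
For stable $\cT$, the space $\oM_+(\cT)$ is a compact manifold with g-corners of dimension $m-1$. Its strata are the fibers of $y\mapsto(\sB(y),<_y)$. The stratum of $\sB\in\cK(\cT)$ is an open cell of dimension $m-f(\sB)$, along which the local model is $X_{Q_\sB}\times\bR^{m-f(\sB)}$. It lies in the closure of the stratum of $\sB'$ if $\sB'\le\sB$, and misses that closure otherwise.
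\end{theorem}

\begin{proof}
Fix $\sB\in\cK(\cT)$, and number the pieces so that $C_1<C_2$ for each free $C$. Let $U^+_\sB$ be the open set of points over $U_\sB$ such that
\begin{equation}\label{eq:signs}
y_{D\cup D'}(x_{a'}-x_a)>0\quad\text{for all $D<D'$ in $\sB$ and all top vertices $a\in D$, $a'\in D'$.}
\end{equation}
It contains every point whose $n$-bracketing is $\sB$. The trivializations used in Proposition \ref{prop:chart} are positive on $U^+_\sB$, so $e_C,g_C\ge0$ there.

Conversely, take a real point of $U_\sB$ with $e_C,g_C\ge0$. Orient each $L_A\cong L_{\wh A}$ by its trivialization, and assume \eqref{eq:signs}. Then all $\lambda_{AB}\ge0$. Applying \eqref{eq:signs} to the paths ending at two siblings and multiplying by some $\lambda_{AB}$ gives the sibling inequalities. Thus $U_\sB^+$ is identified with an open subset of $X_{Q_\sB}\times\bR^{m-f(\sB)}$.

On the overlap of two charts, the trivializations differ by positive regular functions. The coordinates $z$ of one chart are regular functions in the other. Its generators $e,g$ are among the $\lambda_{AB}$, so by Proposition \ref{prop:chart}(b) they are monomials times positive regular functions. Hence the transition maps are smooth.

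Now suppose that all $e_C$ vanish. Given $D<D'$, let $C$ be the hull of $D\cup D'$. Then $D$ and $D'$ lie in different pieces $C_i$ and $C_j$. These have the same truncation by Lemma \ref{lem:freetied}, and $C_i<C_j$ by (H3). So \eqref{eq:signs} reduces to the inequalities $z_{C,i}<z_{C,j}$ for $C_i<C_j$. By Proposition \ref{prop:chart}(c), the stratum of $\sB$ is the nonempty open convex set which they define.

By Proposition \ref{prop:chart}(b) and \eqref{eq:signs}, every point of $U^+_\sB$ has an $n$-bracketing $\sB'\le\sB$, which is determined by its torus orbit in $X_{Q_\sB}$. The orbits correspond to the faces of the dual cone, and each has the vertex in its closure. It remains to see that every $\sB'\le\sB$ occurs. Take an interior point of $\tau^\met(\sB')$ and extend it by zero to $\sB$. This lies in $\tau^\met(\sB)$, and is positive on exactly those nontrivial brackets which belong to $\sB'$. By Lemma \ref{lem:dual}, it determines an orbit on which $e_C=0$ exactly for these brackets.
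\end{proof}

\subsection{The relative \texorpdfstring{$n$}{n}-operad}

Let $\phi\colon\cT\to\cS$ be a surjection of rooted trees which preserves the root and commutes with taking parents. In the plane case, we require $\phi$ to preserve the order of siblings weakly. The collision maps of \cite[\S2.3]{BBP} are examples.

For $v\in\cS$, let $\cT_v$ be the preimage of the path ending at $v$. Its truncation is $\cT_{v'}$, where $v'$ is the parent of $v$, and there is a forgetful map $\oM(\cT_v)\to\oM(\cT_{v'})$. We form the iterated fiber product
\[
\oM(\phi)=\lim_{v\in\cS}\oM(\cT_v).
\]
By a \emph{relative $n$-operad} we mean a family of maps
\[
\gamma_\phi\colon\oM(\cS)\times\oM(\phi)\to\oM(\cT)
\]
for trees of depth at most $n$, subject to three axioms.
\begin{enumerate}
\item The maps commute with truncation.
\item The map $\gamma_\phi$ is the identity if $\phi$ is the identity or $\cS$ is a path.
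\item Let $\psi\colon\cS\to\mathcal R$ be a second surjection, and let $\phi_r\colon\cT_r\to\cS_r$ be the restrictions of $\phi$ for $r\in\mathcal R$. Then
\[
\gamma_\phi\bigl(\gamma_\psi(a,b),c\bigr)=\gamma_{\psi\phi}\bigl(a,(\gamma_{\phi_r}(b^r,c|_{\cS_r}))_{r}\bigr).
\]
\end{enumerate}
For plane trees and $n=2$, these are the axioms of Bottman and Carmeli \cite[Definition 2.3]{BC}.

\begin{theorem}\label{thm:operad}
The schemes $\oM(\cT)$, the spaces $\oM_+(\cT)$, and the posets $\cK(\cT)$ form relative $n$-operads.
\end{theorem}

\begin{proof}
Let $a\in\oM(\cS)$ and $c=(c^v)\in\oM(\phi)$, and let $A\subseteq\cT$ be stable. If $\phi(A)$ is stable, let $y_A$ be the composite of the surjection $F_A\to F_{\phi(A)}$ with $a_{\phi(A)}$. If $\phi(A)$ is the path ending at $v$, let $y_A=c^v_A$.

We check compatibility for $A\subseteq B$. If both images are stable, it follows from that of $a$. If only $\phi(B)$ is stable, then $y_B$ vanishes on $F_A$. If both are paths, it follows from the fiber product condition. So we may put $\gamma_\phi(a,c)=(y_A)$.

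Axioms (1) and (2) are clear. In (3), both sides assign to $A$ the pullback of the screen of the last stable member of the sequence $A,\phi(A),\psi\phi(A)$. The same formulas preserve the inequalities of Definition \ref{def:positive}.

The balls of $\gamma_\phi(a,c)$ are the preimages of the balls of $a$, together with the balls of the $c^v$. Two balls of the same $c^v$ are ordered as in $c^v$, and any other comparable pair is ordered as its image is in $a$. So $\gamma_\phi$ induces an order-preserving map on $n$-bracketings. In the coordinates $z$, each stratum is a product over its stable brackets, so it maps onto the stratum of its truncation. Hence every element of the fiber product of posets comes from a point, and the axioms descend to the $\cK(\cT)$.
\end{proof}

\section{The tower of rational curves}

In this section we study the map $p\colon\oM(\cT)\to\oM(\cT')$, where $\cT'=\cT-u$ and $u$ is a vertex of depth $n\geq1$ with parent $w$. Let $\cW$ be the set of stable subtrees of $\cT'$ which have depth $n$ and contain $w$. If $\cW$ is nonempty, then $\cT'\in\cW$.

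\begin{theorem}\label{thm:tower}
If $\cW$ is empty, then $p$ is an isomorphism. Otherwise $p$ is a flat family of nodal curves of genus zero. The fiber over $y$ has one component $P_C$ for each $C\in\cW\cap\sB(y)$. For $B\in\cW$, the bundle $L_{B+u}$ has degree one on $P_{\wh B}$ and degree zero on the other components.
\end{theorem}

\subsection{The fibers are nodal curves}

Fix a point $y$ of $\oM(\cT')$ over a field. For $C\in\cW$, the screens of $C+u$ whose restriction to $F_C$ is a multiple of $y_C$ form a projective line $P_C$. Let $\infty\in P_C$ be the screen which vanishes on $F_C$. Its complement is the affine line of positions of $x_u$.

Suppose that $D\ll C$, where $D$ has depth $n$ and contains $w$. Let $q(D,C)\in P_C\setminus\infty$ be the point at which $x_u$ equals the common position of the top vertices of $D$. Let $C$ be a ball. Two different pieces of $C$ which contain $w$ have the same truncation, by Lemma \ref{lem:freetied}. By Proposition \ref{prop:chart}(c), they give different points $q(D,C)$.

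\begin{proof}[Proof of Theorem \ref{thm:tower}]
A point over $y$ is a choice of screens on the stable subtrees containing $u$. The screen of $\Lambda+u$, with $\Lambda$ of depth $n-1$, must be $y_\Lambda$. A subtree of rank one has a unique screen, and imposes no condition on larger subtrees. All other subtrees containing $u$ have the form $C+u$ with $C\in\cW$. These remarks hold over any base, so $p$ is an isomorphism when $\cW$ is empty.

Compatibility with the subtrees of $\cT'$ says that the screen $\zeta_C$ of $C+u$ lies in $P_C$. Let $D\subseteq C$ belong to $\cW$. If $D\sim C$, then restriction is an isomorphism $P_C\to P_D$, and it must take $\zeta_C$ to $\zeta_D$. So we may eliminate the coordinates which are not indexed by balls. If $D\ll C$, then $\zeta_C$ restricts to a multiple of $\infty\in P_D$, which vanishes exactly at $q(D,C)$. The fiber is therefore cut out in $\prod_{C\in\cW\cap\sB(y)}P_C$ by the bilinear equations
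\begin{equation}\label{eq:node}
\zeta_D=\infty\quad\text{or}\quad\zeta_C=q(D,C)\qquad(D\subsetneq C).
\end{equation}

For a solution, the balls $C$ with $\zeta_C\ne\infty$ form a chain which is closed under enlargement. If the chain is nonempty, then the solution is determined by its smallest member $C$ and by $\zeta_C$. Hence the fiber is the tree of lines obtained by gluing $\infty\in P_D$ to $q(D,D^+)\in P_{D^+}$ for each $D\ne\cT'$.

Near a given solution, let $C$ be the smallest member of the chain, or $\cT'$ if the chain is empty. Every coordinate is made constant by an equation \eqref{eq:node} whose other factor is a unit, with two exceptions. These are $\zeta_C$ and, if $\zeta_C=q(D,C)$ for a stable piece $D$ of $C$, the coordinate $\zeta_D$. In the latter case one equation remains, and it defines a node. So the fiber is reduced and nodal.

The claim about degrees is now clear. The $k$-th power of $\bigotimes_AL_A$ has Euler characteristic $k|\cW|+1$ on every fiber. Since the base is integral, $p$ is flat \cite[III.9.9]{Har}.
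\end{proof}

\subsection{Balls along a fiber}

Assume that $\cW$ is nonempty. Let $D$ be a ball of $y$ of depth $n$ which contains $w$. We define connected subsets of the fiber by
\[
\Gamma^{\mathrm{in}}(D)=\{\zeta:\zeta_B=q(D,B)\text{ for all }B\supsetneq D\},\qquad
\Gamma^{\mathrm{out}}(D)=\{\zeta:\zeta_D=\infty\},
\]
the second only for stable $D$. The first is the union of the components $P_C$ with $C\subseteq D$, or a single smooth point if $D$ is a path. The second is the union of the point $\infty\in P_{\cT'}$ and the components $P_C$ with $C\not\subseteq D$.

\begin{lemma}\label{lem:fiberballs}
A stable subtree $D\subseteq\cT$ is a ball of the point $(y,\zeta)$ if and only if $D-u$ is a ball of $y$ and the following holds.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $D$ has depth less than $n$ or $w\notin D$, there is no further condition.
\item If $D$ has depth $n$, $w\in D$, and $u\notin D$, then $\zeta\in\Gamma^{\mathrm{out}}(D)$.
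\item If $D$ contains $u$ and another top vertex, then $\zeta\in\Gamma^{\mathrm{in}}(D-u)$.
\item If $D=\Lambda+u$ with $\Lambda$ of depth $n-1$, then $\zeta_{\Lambda+v}=\infty$ for every child $v\ne u$ of a top vertex of $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B\supsetneq D$ have the same depth as $D$. In case (a) we have $B-u\supsetneq D$. In case (b), either $B-u\supsetneq D$ or $B=D+u$, and $D\ll D+u$ means that $\zeta_D=\infty$.

In case (c), the screen $\infty\in P_{B-u}$ does not vanish on $F_D$. So $D\ll B$ holds exactly when $D-u\ll B-u$ and $\zeta_{B-u}=q(D-u,B-u)$.

In case (d) we have $F_D=F_\Lambda$. Either $\pi(B)\supsetneq\Lambda$, or $B$ contains some $D+v$, and $D\ll D+v$ means that $\zeta_{\Lambda+v}=\infty$. For necessity in this case, recall also that the truncation of a ball is a ball.
\end{proof}

\section{The cohomology ring}

In this section all varieties are complex and all cohomology is integral. Let $R(\cT)$ be the quotient of $\bZ[\,h_A\,]$ by the relations (R1)--(R3) of Theorem \ref{thm:B}.

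\begin{theorem}\label{thm:keel}
The assignment $h_A\mapsto c_1(L_A)$ defines an isomorphism $R(\cT)\to H^*(\oM(\cT))$, and both sides are free abelian groups.
\end{theorem}

The induction which proves this passes through certain reducible subvarieties, so we prove a statement for all of them at once.

\subsection{Partial bracketings}

\begin{lemma}\label{lem:relations}
The relations {\rm(R1)--(R3)} hold in $H^*(\oM(\cT))$.
\end{lemma}

\begin{proof}
Relation (R1) is clear. If two line bundles have sections with no common zero, then the product of their Chern classes vanishes. For (R2), write $F_B=F_A\oplus\bZ\xi$ and use the sections $y_B(\xi)$ and $\lambda_{AB}$.

For (R3), suppose that $\lambda_{A,A\cup B_0}$ and $\lambda_{B,B\cup A_0}$ both vanish at $y$. Write $y$ as the limit of an arc in $M(\cT)$. For a subtree $C$, let $\ord(C)$ be the least order of vanishing along the arc of a form in $F_C$, with $\ord(C)=\infty$ for a path. For $C\subseteq C'$, the map $\lambda_{CC'}$ vanishes at $y$ exactly when $\ord(C)>\ord(C')$. Using \eqref{eq:linked}, we obtain the contradiction
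\[
\ord(B_0)<\ord(A)\le\ord(A_0)<\ord(B)\le\ord(B_0).\qedhere
\]
\end{proof}

\begin{definition}\label{def:partial}
A \emph{partial bracketing} is a set $\sA$ of subtrees satisfying (B1) and (B2). Let $Z(\sA)\subseteq\oM(\cT)$ be the closed set of points at which every member of $\sA$ is a ball.

A subtree $A$ \emph{crosses} a subtree $D$ of depth $j$ if $A^j\cap D^j\ne\emptyset$ and $A_{\le j}\not\subseteq D$. Let $J(\sA)\subseteq R(\cT)$ be the ideal generated by\begin{enumerate}[label=(J\arabic*)]
\item $h_A-h_{A\cup D}$, where $D\in\sA$ and $A$ crosses $D$;
\item $h_{D+b}$, where $D\in\sA$ and $D+b\supsetneq D$ is a subtree of the same depth as $D$.\tri
\end{enumerate}
\end{definition}

These classes vanish on $Z(\sA)$. For (J1), the ball $D$ satisfies $D\ll A\cup D$, so $A\sim A\cup D$ by \eqref{eq:max}. For (J2), the screen of $D+b$ is the unique one which vanishes on $F_D$.

\begin{proposition}\label{prop:main}
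For every partial bracketing $\sA$, the map $R(\cT)/J(\sA)\to H^*(Z(\sA))$ is an isomorphism of free abelian groups of finite rank.
\end{proposition}

If $\sA$ consists of the trivial brackets, then $Z(\sA)=\oM(\cT)$ and $J(\sA)=0$. So Theorem \ref{thm:keel} reduces to Proposition \ref{prop:main}. We argue by induction on the number of vertices, the case of a single vertex being trivial.

\subsection{The choice of a vertex}

For each vertex $v$ of depth $n$, let $\Lambda_v+v$ be the largest member of $\sA$ whose only top vertex is $v$. \emph{Choose $u$ of depth $n$ so that $|\Lambda_u|$ is as small as possible.} Define $\cT'$, $w$, $\cW$, and $p$ as in the previous section. The set $\sA'=\{D-u:D\in\sA\}$ is a partial bracketing of $\cT'$.

Suppose that $\cW$ is nonempty. We sort the stable members of $\sA$ into the types (a)--(d) of Lemma \ref{lem:fiberballs}. The members of type (c) form a chain containing $\cT$. Let $D_0$ be the smallest, and put $D_0'=D_0-u$. Let $\cE\subseteq\cW$ consist of the members of type (b), together with the subtrees $\Lambda+v$ arising from members $\Lambda+u$ of type (d). For $C\in\cW$, let $\sA_C$ be obtained from $\sA'$ by adding all the $C_{\le j}$.

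\begin{definition}
A subtree $C\in\cW$ is \emph{admissible} if $C\subseteq D_0'$, no member of $\cE$ contains $C$, and $\sA_C$ is a partial bracketing.\tri
\end{definition}

The purpose of our choice of $u$ is the next lemma. It says that the components of a fiber which lie in $Z(\sA)$ are selected by a condition that does not depend on the base point.

\begin{lemma}\label{lem:fibers}
The map $p$ sends $Z(\sA)$ onto $Z(\sA')$. The fiber over $y$ is a point or a connected curve, and its one-dimensional components are the $P_C$ with $C$ admissible and $y\in Z(\sA_C)$.
\end{lemma}

\begin{proof}
If $\cW$ is empty, then $p$ identifies $Z(\sA)$ with $Z(\sA')$. So assume that it is nonempty. By Lemma \ref{lem:fiberballs}, $p(Z(\sA))\subseteq Z(\sA')$. Fix $y\in Z(\sA')$.

We claim that every $E\in\cE$ is a ball of $y$. This is clear for type (b), so let $E=\Lambda+v$. The members $\Lambda_u\supseteq\Lambda$ and $\Lambda_v$ of $\sA$ both contain the parent of $v$, so they are nested. By the choice of $u$, we get $\Lambda\subseteq\Lambda_v$. Thus the hull of $\Lambda+v$ is contained in the ball $\Lambda_v+v$. It also has truncation $\Lambda$, as in the proof of Lemma \ref{lem:balls}. So it equals $\Lambda+v$.

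By Lemma \ref{lem:fiberballs}, the fiber of $Z(\sA)$ over $y$ is
\begin{equation}\label{eq:fiber}
\Gamma^{\mathrm{in}}(D_0')\cap\bigcap_{E\in\cE}\Gamma^{\mathrm{out}}(E).
\end{equation}
No $E\in\cE$ properly contains $D_0'$. Indeed, suppose that $E\supseteq D_0'$. If $E$ has type (b), then it is nested with $D_0$ and omits $u$, so $E\subseteq D_0'$. If $E=\Lambda+v$, then $v\in D_0$, so $D_0\not\subseteq\Lambda+u$. Hence $\Lambda+u\subseteq D_0$, and again $E\subseteq D_0'$.

Consequently \eqref{eq:fiber} contains the point $\infty\in P_{D_0'}$, or the point $\Gamma^{\mathrm{in}}(D'_0)$ when $D_0'$ is a path. A nonempty intersection of points and connected subcurves in a tree of lines is connected. Its components are the $P_C$ for the balls $C\subseteq D_0'$ which lie in no $E$. Finally, $C$ is a ball of $y$ if and only if $\sA_C\subseteq\sB(y)$.
\end{proof}

\subsection{The cohomology is generated by the classes \texorpdfstring{$h_A$}{h}}

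For $C\in\cW$ we put $\eta_C=h_{C+u}$. Let $N(\sA)$ be the rank of $H^*(Z(\sA))$.

\begin{lemma}\label{lem:top}
Assume Proposition \ref{prop:main} for $\cT'$. Then $H^*(Z(\sA))$ is free and is generated as a ring by the $h_A$, and
\begin{equation}\label{eq:rank}
N(\sA)=N(\sA')+\sum_{C\text{ admissible}}N(\sA_C).
\end{equation}
\end{lemma}

\begin{proof}
We use the Leray spectral sequence of the proper map $p\colon Z(\sA)\to Z(\sA')$. By Lemma \ref{lem:fibers}, $R^0p_*\bZ=\bZ$ and $R^1p_*\bZ=0$. The stalk of $\cG=R^2p_*\bZ$ at $y$ is the group of integer functions on the set of one-dimensional components of the fiber.

List the admissible subtrees $C_1,\dots,C_s$ in order of weakly decreasing size. Let $\cG_i\subseteq\cG$ be the subsheaf generated by the global sections $\eta_{C_1},\dots,\eta_{C_i}$. By Theorem \ref{thm:tower}, the germ of $\eta_{C_j}$ at $y$ is the indicator function of $P_{\wh{C_j}}$, or zero if this component is absent. If it is present, then $\wh{C_j}=C_{j'}$ with $j'\le j$. So the stalk of $\cG_i$ consists of the functions supported on those $P_{C_j}$ with $j\le i$ for which $C_j$ is a ball of $y$.

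It follows that $\cG_s=\cG$. Moreover, $\cG_i/\cG_{i-1}$ is generated by one global section, has stalk $\bZ$ on the closed set $Z(\sA_{C_i})$, and vanishes elsewhere. It is therefore the constant sheaf on that set.

By hypothesis, $H^*(Z(\sA_{C_i}))$ is free, lies in even degrees, and is a quotient of $H^*(Z(\sA'))$. So the long exact sequences of the filtration break into short ones. They show that $H^*(Z(\sA');\cG)$ is free, lies in even degrees, and is generated by the $\eta_{C_i}$ over $H^*(Z(\sA'))$. The spectral sequence degenerates by parity, and the lemma follows.
\end{proof}

\subsection{The relations are complete}

We will often use the case $A_0=A$, $B_0=B$ of (R3):
\begin{equation}\label{eq:basic}
(h_{A\cup B}-h_A)(h_{A\cup B}-h_B)=0\qquad\text{for linked stable $A,B$.}
\end{equation}
Put $R'=R(\cT')$. It maps to $R(\cT)$.

\begin{lemma}\label{lem:alg}
The $R'$-module $R(\cT)/J(\sA)$ has a finite filtration whose successive quotients are a quotient of $R'/J(\sA')$ and, for each admissible $C$, a quotient of $R'/J(\sA_C)$.
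\end{lemma}

\begin{proof}
\emph{Step 1: the ring $R(\cT)$ is spanned over $R'$ by $1$ and the $\eta_C$.} By (R1), the $\eta_C$ generate it as an $R'$-algebra. Let $C,C'\in\cW$ and $B=C\cup C'$. By (R2) and \eqref{eq:basic},
\[
\eta_B^2=\eta_Bh_B,\qquad(\eta_B-\eta_C)(\eta_B-h_B)=0,\qquad(\eta_B-\eta_C)(\eta_B-\eta_{C'})=0.
\]
The first two give $\eta_B\eta_C=h_B\eta_C$, and likewise for $C'$. The third then gives $\eta_C\eta_{C'}=h_B(\eta_C+\eta_{C'}-\eta_B)$.

We filter $R(\cT)/J(\sA)$ by starting from $R'\cdot1$ and adjoining the $\eta_C$, for $C\in\cW$, in order of weakly decreasing size. Call an element \emph{lower than $C$} if it lies in the $R'$-span of $1$ and the $\eta_B$ with $B\supsetneq C$. Below, $\equiv$ denotes congruence modulo $J(\sA)$.

\emph{Step 2: the ideal $J(\sA')$ maps into $J(\sA)$.} A member of $\sA'$ either belongs to $\sA$, or is $D'=D-u$ with $D$ of type (c). In the latter case, suppose that $A\subseteq\cT'$ crosses $D'$. Then $A$ and $A\cup D'$ both cross $D$, so $h_A\equiv h_{A\cup D}\equiv h_{A\cup D'}$. Similarly $D'+b$ crosses $D$, so $h_{D'+b}\equiv h_{D+b}\equiv0$.

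\emph{Step 3: if $C$ is admissible, then $\eta_CJ(\sA_C)$ is lower than $C$.} By Step 2, it suffices to treat the generators coming from $D=C_{\le j}$. Suppose that $A\subseteq\cT'$ crosses $D$. Apply (R3) with $B=C+u$, $B_0=D$, and $A_0=A_{\le j}$. We get
\[
\eta_C\,(h_A-h_{A\cup D})=\eta_{C\cup A_0}\,(h_A-h_{A\cup D}),
\]
and $C\cup A_0\supsetneq C$. For a generator $h_{D+b}$ we have $b\notin C$. Relations (R2) and \eqref{eq:basic} give
\[
(\eta_{C+b}-\eta_C)\,\eta_{C+b}=0=(\eta_{C+b}-\eta_C)(\eta_{C+b}-h_{D+b}),
\]
and hence $\eta_Ch_{D+b}=\eta_{C+b}h_{D+b}$.

\emph{Step 4: if $C$ is not admissible, then $\eta_C$ is lower than $C$.} There are four cases.
\begin{itemize}
\item Suppose that $C\not\subseteq D_0'$. If $D_0'\not\subseteq C$, then $C+u$ crosses $D_0$, and $\eta_C\equiv\eta_{C\cup D_0'}$. If $D_0'\subsetneq C$, then $C$ crosses $D_0$, and $\eta_C\equiv h_C$.
\item Suppose that $C\subseteq E$ with $E$ of type (b). Then $C+u$ crosses $E$, so $\eta_C\equiv h_{E+u}\equiv0$.
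\item Suppose that $C\subseteq\Lambda+v$ with $\Lambda+u$ of type (d). Then $C+u$ crosses $\Lambda+u$, so $\eta_C\equiv h_{\Lambda+u+v}\equiv0$.
\item Suppose that $\sA_C$ violates (B2). Then there is $D\in\sA$, of some depth $j$, such that $C_{\le j}$ and $D-u$ share a vertex of depth $j$ and are not nested. So $C+u$ crosses $D$, and $\eta_C\equiv\eta_{C\cup(D-u)}$ with $C\cup(D-u)\supsetneq C$.
\end{itemize}
Steps 2--4 identify the successive quotients of the filtration.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
By Lemma \ref{lem:alg} and the inductive hypothesis, the abelian group $R(\cT)/J(\sA)$ is generated by as many elements as the right side of \eqref{eq:rank}. By Lemma \ref{lem:top}, it surjects onto the group $H^*(Z(\sA))$, which is free of exactly this rank. So the surjection is an isomorphism.
\end{proof}

\subsection{Betti numbers}

Let $r_C$ be the number of pieces of a bracket $C$, and let $r_{C,\Lambda}$ be the number of those with truncation $\Lambda$. Write $(t)_r=t(t-1)\cdots(t-r+1)$.

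\begin{corollary}\label{cor:betti}
Let $\cT$ be stable. The odd cohomology of $\oM(\cT)$ vanishes, and $H^{2i}$ is pure of type $(i,i)$. Its rank $\beta_i$ is determined by
\[
\sum_i\beta_it^i=\sum_{\sB}\ \prod_{C\text{ free}}\frac{(t)_{r_C}}{t(t-1)}\ \prod_{C\text{ tied}}\Bigl(\frac1t\prod_\Lambda(t)_{r_{C,\Lambda}}\Bigr),
\]
where $\sB$ runs over the unordered $n$-bracketings. Moreover, $\beta_i\le\beta_j$ whenever $i\le j\le m-1-i$.
\end{corollary}

\begin{proof}
The ring is generated by Chern classes of line bundles, which gives the first sentence. By purity, the Poincar\'e polynomial equals the virtual Poincar\'e polynomial, and the latter is additive over strata. By Proposition \ref{prop:chart}(c), the stratum of $\sB$ is a product of configuration spaces whose virtual Poincar\'e polynomials are the displayed factors.

Pure rational cohomology of a projective variety injects into its intersection cohomology \cite{Web}. The hard Lefschetz theorem for the latter shows that the $(j-i)$-th power of an ample class maps $H^{2i}$ injectively to $H^{2j}$. This argument is due to Bj\"orner and Ekedahl \cite{BE}.
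\end{proof}

\section{A crepant resolution by linear blowups}

In this section we work over $\bC$ with a stable tree $\cT$, and we write $F=F_\cT\otimes\bC$.

\begin{definition}
A \emph{congruence} is an equivalence relation on the vertices of $\cT$ in which equivalent vertices have equal depth and equivalent parents. Its classes form a quotient tree. A class is \emph{basic} if it has at least two elements while all of its proper ancestors in the quotient tree are singletons. An \emph{unordered collision} is a congruence $\sC$ with exactly one basic class. For a congruence $\sC$, let $F_\sC\subseteq F$ be spanned by the $x_u-x_v$ with $u$ equivalent to $v$.\tri
\end{definition}

Apart from the total collapse of $\cT$ to a path, these are the collision maps of \cite[\S2.3]{BBP} with the plane structure forgotten.

We use the following theorem of De Concini and Procesi \cite[\S\S2--4]{DCP}. A set of subspaces of $F$ is \emph{building} if every sum of its members is the direct sum of the maximal members which that sum contains. Suppose that $F$ is itself a member. Then the closure of the graph of the rational map $\bP(F)\dashrightarrow\prod_G\bP(G)$, with $G$ running over the members, is smooth. It is obtained from $\bP(F)$ by blowing up the strict transforms of the linear spaces $\bP(F/G)$ in order of increasing dimension. Its boundary is a normal crossings divisor with one component $D_G$ for each $G\ne F$, and $D_G$ maps birationally to $\bP(F/G)\times\bP(G)$.

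\begin{theorem}\label{thm:resolution}
The spaces $F_\sC$, for $\sC$ an unordered collision, form a building set. Its model $\widetilde M(\cT)$ has a projective birational morphism to $\oM(\cT)$ which contracts no divisor and is crepant.
\end{theorem}

\begin{proof}
A sum of spaces $F_\sC$ is the space of the congruence which the $\sC$ generate. In any congruence, each nonsingleton class descends from a unique basic class. Retaining only the classes which descend from one basic class gives a collision, and the space of the congruence is the direct sum of the spaces of these collisions. Any collision which refines the congruence refines one of them. So the set is building.

For stable $A$, the congruence whose only nonsingleton classes are among the $A^j$ is a collision with space $F_A\otimes\bC$. In particular $F$ is a member. Every collision identifies two siblings, and every pair of siblings defines a collision. So the open part of $\widetilde M(\cT)$ is $M(\cT)$. Projecting to the factors indexed by subtrees gives a morphism to $\oM(\cT)$ which is the identity on $M(\cT)$.

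Let $G=F_\sC\ne F$, and let $\phi\colon\cT\to\cS$ be the quotient by $\sC$. We show that the image of a general point of $D_G$ determines its coordinates in $\bP(F/G)\times\bP(G)$. The first coordinate is the screen $y_\cT$. The space $G$ is spanned by the $F_{\cT_v}$ with $\cT_v$ stable, and the second coordinate restricts to the screens $y_{\cT_v}$. Each of these subtrees contains the stable subtree $\cT_\beta$, where $\beta$ is the basic class. A general point of $\bP(G)$ is nonzero on $F_{\cT_\beta}$, so the relative scales of the $y_{\cT_v}$ are determined as well.

Thus no $D_G$ is contracted. The variety $\oM(\cT)$ is normal and Gorenstein by Theorem \ref{thm:toroidal}, so a resolution without exceptional divisors is crepant.
\end{proof}

\begin{example}\label{ex:multi}
Let $\cT$ encode two lines, with four points on the first and none on the second. Then $\oM(\cT)$ is a threefold with three nodes, one for each partition of the points into two pairs. The variety $\widetilde M(\cT)$ is the blowup of $\bP^3$ along eight points and ten lines, so its even Betti numbers are $1,19,19,1$. It replaces each node by a projective line. By Corollary \ref{cor:betti}, the even Betti numbers of $\oM(\cT)$ are $1,16,19,1$. The sixteen generators in degree two are indexed by the eleven subtrees with both lines and at least two points, and the five with one line and at least three points.\tri
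\end{example}

\end{document}
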